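\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Proof}{\medskip\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\finex}{\hfill$\diamond$\medskip}

\begin{document}

\title{\bf Components of $V(m\rho)\otimes V(n\rho)$ and\\
the Biswal--Jeralds conjecture for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a simple or untwisted affine Lie algebra. Extending a conjecture
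of Kostant, Biswal and Jeralds have conjectured that, for $m\ge n$ and $\nu$
dominant, $V(\nu)$ occurs in $V(m\rho)\otimes V(n\rho)$ whenever $\nu-m\rho$ is
a weight of $V(n\rho)$. We prove this for every $\g$, with no saturation
factor, for all pairs $(m,n)$ outside an explicit finite set depending on
$\g$. In types $A_r^{(1)}$ and $C_2^{(1)}$ we prove it for all pairs. In
general the finitely many remaining pairs are left open.

The proof combines a direct construction of highest weight vectors near each
extremal weight with a covering of the faces of the weight polyhedron by
suitable simplices.

We also consider $V(\lambda)\otimes V(\mu)$ when no coordinate of $\mu$ exceeds
any coordinate of $\lambda$. The same criterion then holds up to dilation in
all types, and exactly in types $A_r$, $D_r$ and $A_r^{(1)}$.
\end{abstract}

\section{Introduction}

In 1992, Berenstein and Zelevinsky \cite{BZ} recorded the following conjecture
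of Kostant, and proved it in type $A$. If $\g$ is a simple Lie algebra and
$\rho$ is the sum of its fundamental weights, then $V(\rho)\otimes V(\rho)$
contains $V(\nu)$ for every dominant weight $\nu\le 2\rho$. Chiriv\`\i, Kumar
and Maffei \cite{CKM} showed that these $\nu$ are the dominant weights
$\rho+\beta$ with $\beta$ a weight of $V(\rho)$. They proved the conjecture in
all types up to a saturation factor, that is, after multiplying the three
highest weights by a suitable common integer. Jeralds and Kumar \cite{JK}
extended this to untwisted affine Lie algebras, and removed the factor in type
$A_r^{(1)}$.

If $V(\nu)$ is a component of $V(\lambda)\otimes V(\mu)$, then $\nu-\lambda$ is
always a weight of $V(\mu)$. The converse is usually false. Recently, Biswal
and Jeralds proposed that it holds for all multiples of $\rho$.

\begin{quote}
{\bf Conjecture} \cite[Conjecture 2]{BJ}. {\it Let $\g$ be simple or untwisted
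affine, and let $m\ge n\ge0$. If $\beta$ is a weight of $V(n\rho)$ and
$\nu=m\rho+\beta$ is dominant, then $V(\nu)\subset V(m\rho)\otimes V(n\rho)$.}
\end{quote}

They proved it up to a saturation factor, using the inequalities of Belkale and
Kumar \cite{BeK} and of Ressayre \cite{Re}. This gives type $A_r$ by the
theorem of Knutson and Tao \cite{KT}, and type $D_r$ by the recent saturation
theorem of \cite{OAI}. In the affine case they obtained the conjecture for
$A_1^{(1)}$, and for $A_r^{(1)}$ when $\beta$ is itself dominant.

In this paper we show that, for each $\g$, the conjecture is true for all but
finitely many pairs $(m,n)$. Let $r$ be the rank of the underlying simple Lie
algebra and $h^\vee$ its dual Coxeter number. Let $\delta$ be the null root,
with $\delta=0$ in finite type. For a set $J$ of $r$ nodes of the Dynkin
diagram, let $2\rho_J$ be the sum of the positive roots supported on $J$. We put
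\begin{equation}\label{CDEF}
c=\text{the largest coefficient of a simple root in any of the }2\rho_J+\delta .
\end{equation}
For example, $c=6$ for $C_2^{(1)}$ and $c=13$ for $G_2^{(1)}$. Our main result
is that the conjecture holds as soon as
\[
n\ge r(r+1)c\qquad\text{or}\qquad m\ge (c+3h^\vee)\,n .
\]
The weight $m\rho$ may even be replaced by any dominant weight whose
coordinates are at least $m$.

We also prove the whole conjecture in types $A_r^{(1)}$ and $C_2^{(1)}$. For
the other affine types we do not settle the finitely many pairs which satisfy
neither inequality.

We do not use the inequalities of \cite{BeK,Re}. By a formula of Parthasarathy,
Ranga Rao and Varadarajan \cite{PRV}, the problem is to find in $V(n\rho)$ a
vector of weight $\beta$ which is killed by prescribed powers of the Chevalley
generators $e_i$. We construct such a vector for every weight of the form
\[
\beta=w\Bigl(n\rho-\sum_kd_k\alpha_k\Bigr),\qquad w\in W,\quad 0\le d_k\le n .
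\]
The closest earlier constructions known to us are those of Montagard, Pelletier
and Ressayre \cite{MPR1,MPR2} in finite type. There the highest weights are
arbitrary, but the simple roots which are subtracted are mutually orthogonal.
We then write a general weight as a sum of one weight of the above form,
several extremal weights of $V(\rho)$, and a multiple of $-\delta$. The
summands are chosen so that the bounds on the powers of the $e_i$ add up with
no loss. The multiple of $-\delta$ is treated with the coset Virasoro algebra,
as in \cite{BrK,JK,BJ}.

Section~2 contains the constructions of vectors. Sections~2.1 to 2.3 put some
standard facts in the form that we need, and two of their proofs are deferred
to Appendix~A. The construction near an extremal weight is in Section~2.4, and
Section~2.5 concerns $\delta$-strings. Section~3 applies these tools to tensor
products. We introduce the simplices in 3.1 and prove the main theorem in 3.2.
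Small values of $n$ are discussed in 3.3, and arbitrary highest weights in 3.4.

\section{Admissible weights of integrable modules}

\subsection{Tensor products and admissible weights}

Our reference for Kac--Moody algebras is \cite{Kac}. Until Section~2.5, $\g$
may be any symmetrizable Kac--Moody algebra over $\mathbb C$.

We denote by $e_i,f_i,h_i$ $(i\in I)$ its Chevalley generators, by $\n$ the
subalgebra generated by the $e_i$, by $\alpha_i$ the simple roots, and by $W$
the Weyl group. Let $Q=\sum_i\mathbb Z\alpha_i$ and
$Q^+=\sum_i\mathbb N\alpha_i$. The coefficient of $\alpha_k$ in $d\in Q$ is
written $d_k$. Let $P^+$ be the set of dominant integral weights, and fix
$\rho$ with $\rho(h_i)=1$ for all $i$. For $\mu\in P^+$, let $V(\mu)$ be the
irreducible module with highest weight vector $v_\mu$.

For each real root $\gamma$ we choose a root vector $x_\gamma$. Each $w\in W$
lifts to an invertible operator $\dot w$ on $V(\mu)$. It maps $V(\mu)_\beta$
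onto $V(\mu)_{w\beta}$, and $\dot w^{-1}x_\gamma\dot w$ is a nonzero multiple
of $x_{w^{-1}\gamma}$ \cite[Lemma~3.8]{Kac}.

For $J\subset I$, the symbols $\g_J$, $\n_J$, $\Phi_J$, $Q_J^+$ and $W_J$ refer
to the subalgebra generated by $e_j,f_j$ $(j\in J)$, its positive part, its
roots, its positive root cone and its Weyl group. We write $V_J(\mu)$ for the
irreducible $\g_J$-module whose highest weight is the restriction of $\mu$. We
say that $J$ is of {\em finite type} if $W_J$ is finite.

\begin{proposition}{\rm\cite{PRV}}\label{PRV}
Let $\lambda,\mu,\nu\in P^+$. The multiplicity of $V(\nu)$ in
$V(\lambda)\otimes V(\mu)$ is the dimension of
\[
\{v\in V(\mu)_{\nu-\lambda}\mid e_i^{\lambda(h_i)+1}v=0\ \text{ for all } i\}.
\]
\end{proposition}
The proof in this generality is recalled in Appendix~A.

For a nonzero vector $v\in V(\mu)_\beta$, let $\eps_i(v)$ and $\varphi_i(v)$ be
the largest integers $p$ such that $e_i^pv\ne0$ and $f_i^pv\ne0$ respectively.
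Both are attained on the largest irreducible $\mathfrak{sl}_2$-type in which
$v$ has a component. Hence
\begin{equation}\label{SL2}
\eps_i(v)=\varphi_i(v)-\beta(h_i).
\end{equation}

\begin{definition}\label{ADM}
Let $n\in\mathbb N$. A weight $\beta$ is {\em $n$-admissible for $\mu$} if
there is a nonzero $v\in V(\mu)_\beta$ such that
\begin{equation}\label{BOUND}
\eps_i(v)\le\max\bigl(n,-\beta(h_i)\bigr)\qquad(i\in I).
\end{equation}
\end{definition}
By (\ref{SL2}), the inequality (\ref{BOUND}) holds at $i$ whenever $e_iv=0$ or
$f_iv=0$. In particular, the extremal weights $w\mu$ are $n$-admissible for
every $n$. Proposition~\ref{PRV} gives at once:

\begin{corollary}\label{EQUIV}
The weight $\beta$ is $n$-admissible for $\mu$ if and only if
$V(\lambda+\beta)\subset V(\lambda)\otimes V(\mu)$ for every $\lambda\in P^+$
such that $\lambda+\beta$ is dominant and $\lambda(h_i)\ge n$ for all $i$. It
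suffices to test one $\lambda$ with $\lambda(h_i)=\max(n,-\beta(h_i))$.
\end{corollary}
Thus the conjecture would follow if every weight of $V(n\rho)$ were
$n$-admissible.

\begin{example}\label{EXB2}{\rm
Take $\g$ of type $B_2$, with $\alpha_1=(1,-1)$ and $\alpha_2=(0,1)$. Let
$\mu=(2,0)$, so that $\mu(h_1)=2$ and $\mu(h_2)=0$. The weight $\beta=(0,-1)$
has multiplicity one, and lies on the $\alpha_2$-string joining the extremal
weights $(0,-2)$ and $(0,2)$. Hence $\eps_2=3$ on its weight space, while
$-\beta(h_2)=2$. So $\beta$ is not $2$-admissible for $\mu$.\finex}
\end{example}

\subsection{Products}

Let $A=\bigoplus_{d\in Q^+}A_d$, where $A_d$ is the dual of $U(\n)_d$. The
coproduct of $U(\n)$ makes $A$ a commutative algebra. By the
Poincar\'e--Birkhoff--Witt theorem it is a polynomial ring, and so has no zero
divisors. For $x\in\n$ and $k\in I$, the formulae
\[
(\partial_xF)(y)=F(yx),\qquad(\partial'_kF)(y)=F(e_ky)\qquad(y\in U(\n))
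\]
define derivations of $A$. To $v\in V(\mu)_{\mu-d}$ we attach the element
$F_v\in A_d$ given by $yv=F_v(y)\,v_\mu$ for $y\in U(\n)_d$.

\begin{lemma}\label{EMB}
The map $v\mapsto F_v$ is injective and satisfies $F_{xv}=\partial_xF_v$ for
$x\in\n$. Its image consists of the $F\in A$ such that
$(\partial'_k)^{\mu(h_k)+1}F=0$ for all $k$. In particular, if $d_k\le\mu(h_k)$
for all $k$, then it maps $V(\mu)_{\mu-d}$ onto $A_d$.
\end{lemma}
This well-known statement is also proved in Appendix~A.

Let $v\in V(\mu)_\beta$ and $v'\in V(\mu')_{\beta'}$ be nonzero. By the Leibniz
rule, $F_vF_{v'}=F_{v''}$ for a nonzero vector
$v''\in V(\mu+\mu')_{\beta+\beta'}$, which we call their {\em product}. For the
same reason,
\begin{equation}\label{PROD}
\eps_i(v'')\le\eps_i(v)+\eps_i(v').
\end{equation}

We say that a family of weights is {\em sign-coherent} if, for each $i$, its
values on $h_i$ are either all nonnegative or all nonpositive. Such a family
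remains sign-coherent when one adjoins nonnegative linear combinations of its
members.

\begin{lemma}\label{SUM}
Suppose that $\beta_p$ is $n_p$-admissible for $n_p\rho$ $(1\le p\le s)$, and
that the weights $n_p\rho+\beta_p$ are sign-coherent. Put $n=\sum_pn_p$. Then
$\sum_p\beta_p$ is $n$-admissible for $n\rho$.
\end{lemma}
\Proof
We have
\[
\max\bigl(n_p,-\beta_p(h_i)\bigr)=n_p+\max\bigl(0,-(n_p\rho+\beta_p)(h_i)\bigr).
\]
The function $z\mapsto\max(0,-z)$ is additive on numbers of one sign, so the
result follows from (\ref{PROD}).\cqfd

\subsection{Faces}

The next lemma is an elementary case of the reduction to Levi subalgebras on
faces of the tensor cone (see \cite{Ro} for finite type).

\begin{lemma}\label{FACE}
Let $J$ be of finite type, and let $u$ be the shortest element of the coset
$uW_J$.
\begin{quote}
{\rm 1.} If $u^{-1}\alpha_i\in\Phi_J$, then $u^{-1}\alpha_i=\alpha_j$ for some
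$j\in J$.

{\rm 2.} Let $d\in Q_J^+$. If $\mu-d$ is $n$-admissible for $\mu$ with respect
to $\g_J$, then $u(\mu-d)$ is $n$-admissible for $\mu$ with respect to $\g$.
\end{quote}
\end{lemma}
\Proof
The element $u$ preserves the signs of the roots in $\Phi_J$. So if
$u^{-1}\alpha_i\in\Phi_J$, we can write $\alpha_i=\sum_{j\in J}b_j\,u\alpha_j$
with $b_j\in\mathbb N$ and each $u\alpha_j$ positive. Comparing heights
proves 1.

For 2, choose $v$ of weight $\mu-d$ in $V_J(\mu)=U(\g_J)v_\mu$ which satisfies
(\ref{BOUND}) for the indices in $J$. We check that $\dot uv$ satisfies
(\ref{BOUND}) at each $i\in I$. If $u^{-1}\alpha_i=\alpha_j$ with $j\in J$,
this is the inequality for $v$ at $j$. Otherwise $u^{-1}\alpha_i=\pm\gamma$,
where $\gamma$ is a positive root outside $\Phi_J$. Then $x_\gamma v=0$,
because $d-\gamma\notin Q^+$. So $\dot uv$ is killed by $e_i$ or by $f_i$.\cqfd

\subsection{Weights near an extremal weight}

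We now come to the main construction.

\begin{proposition}\label{BOX}
Let $w\in W$, and let $d\in Q$ satisfy $0\le d_k\le n$ for all $k$. Then
$\beta=w(n\rho-d)$ is $n$-admissible for $n\rho$.
\end{proposition}
\Proof
We look for a vector of the form $\dot wv$, with $v\in V(n\rho)_{n\rho-d}$. Put
$\gamma_i=-w^{-1}\alpha_i$, and let $J$ be the set of $j$ such that $\alpha_j$
is one of the $\gamma_i$. Since $w$ makes every positive root of $\Phi_J$
negative, $J$ is of finite type. The condition (\ref{BOUND}) on $\dot wv$ at
the index $i$ takes one of three forms.

\medskip
(a) Suppose that $\gamma_i$ is negative. Then $d+(n+1)\gamma_i\notin Q^+$, so
$x_{-\gamma_i}^{n+1}v=0$. Thus $\eps_i(\dot wv)\le n$ for every choice of $v$.

(b) Suppose that $\gamma_i$ is positive and not simple. It is enough to have
\begin{equation}\label{CONDB}
x_{\gamma_i}v=0,
\end{equation}
since this means that $f_i\dot wv=0$.

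(c) Suppose that $\gamma_i=\alpha_j$ with $j\in J$. Then
$\varphi_i(\dot wv)=\eps_j(v)$ and $-\beta(h_i)=n-d(h_j)$. By (\ref{SL2}), the
condition is
\begin{equation}\label{CONDC}
\eps_j(v)\le\max\bigl(d(h_j),0\bigr).
\end{equation}

\medskip
By Lemma~\ref{EMB}, we may take for $F_v$ any nonzero linear form on $U(\n)_d$.

We first arrange (\ref{CONDB}). Grade $\n$ by giving $e_k$ degree $0$ for
$k\in J$ and degree $1$ for $k\notin J$, and write
\[
\n=\n_J\oplus\uu_1\oplus\uu_{\ge2}.
\]
We claim that every root $\gamma_i$ in case (b) has degree at least $2$.
Indeed, $\n_J\oplus\uu_1$ is spanned by the $e_k$ and their images under
repeated brackets with the $e_j$ $(j\in J)$. So if $\gamma_i$ had degree $0$ or
$1$, then $\gamma_i-\alpha_j$ would be a root for some $j\in J$. But
$\alpha_j=\gamma_{i'}$ for some $i'$, and
$\gamma_i-\gamma_{i'}=w^{-1}(\alpha_{i'}-\alpha_i)$ is not a root. This proves
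the claim.

Hence (\ref{CONDB}) holds provided that $F_v$ factors through
$U(\n/\uu_{\ge2})$. In this quotient $\uu_1$ is an abelian ideal, and
multiplication gives an isomorphism of $Q$-graded spaces
\[
S(\uu_1)\otimes U(\n_J)\longrightarrow U(\n/\uu_{\ge2}).
\]
Under this isomorphism, right multiplication by $e_j$ $(j\in J)$ acts on the
second factor only.

Define dominant weights $\chi^+$ and $\chi^-$ of $\g_J$ by
$\chi^\pm(h_j)=\max(\pm d(h_j),0)$, and put
\[
M=U(\n_J)\Big/\sum_{j\in J}U(\n_J)\,e_j^{\chi^+(h_j)+1}.
\]
If $F_v$ factors through $S(\uu_1)\otimes M$, then both (\ref{CONDB}) and
(\ref{CONDC}) hold. It remains to prove that
\begin{equation}\label{NONZERO}
\bigl(S(\uu_1)\otimes M\bigr)_d\ne0 .
\end{equation}

Write $d=d'+d''$, with $d'=\sum_{k\notin J}d_k\alpha_k$ and $d''\in Q_J^+$. The
restriction $\tau$ of $-d'$ to $\g_J$ is dominant. As weights of $\g_J$, we
have $\chi^+-\chi^-=d''-\tau$, that is,
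\[
\chi^-=\chi^++\tau-d''.
\]
Since $\chi^-$ is dominant and $J$ is of finite type, $\chi^-$ is a weight of
$V_J(\chi^++\tau)$. It is therefore a weight of $V_J(\chi^+)\otimes V_J(\tau)$.
So $d''=a+b$ with $a,b\in Q_J^+$, where $\chi^+-a$ is a weight of $V_J(\chi^+)$
and $\tau-b$ is a weight of $V_J(\tau)$.

Now $M$ is the dual of $V_J(\chi^+)$, generated by its lowest weight vector
(see (\ref{PRES}) below). Hence $M_a\ne0$. Also, $S(\uu_1)$ is an integrable
$\g_J$-module under the adjoint action. The monomial
$\prod_{k\notin J}e_k^{d_k}$ has degree $d'$ and is killed by the $f_j$
$(j\in J)$, so it generates a copy of the dual of $V_J(\tau)$. Hence
$S(\uu_1)_{d'+b}\ne0$. Since $d=(d'+b)+a$, this proves (\ref{NONZERO}).\cqfd

\begin{example}{\rm
Take $\g=\mathfrak{sl}_3$, $n=2$, $w=s_1$ and $d=\alpha_1+2\alpha_2$. Then
$\gamma_1=\alpha_1$ and $\gamma_2$ is negative, so $J=\{1\}$. Since $d(h_1)=0$,
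we need $e_1v=0$. The space $\uu_1$ is spanned by $e_2$ and $[e_1,e_2]$, we
have $M=\mathbb C$, and $F_v$ is the coefficient of the monomial
$e_2\cdot[e_1,e_2]$. In terms of the fundamental weights,
$\beta=-2\Lambda_1+\Lambda_2$. We conclude that $V(3\Lambda_2)$ occurs in
$V(2\rho)\otimes V(2\rho)$.\finex}
\end{example}

\subsection{$\delta$-strings}

In this section $\g$ is untwisted affine, $\delta=\sum_ia_i\alpha_i$, and
$\mu\in P^+$ has positive level. We use the normalized invariant form
$(\cdot|\cdot)$. The level of a weight $\lambda$ is then $(\lambda|\delta)$,
the level of $\rho$ is $h^\vee$, and every real root has squared length at
least $2/3$.

The weights of $V(\mu)$ are the $W$-conjugates of the dominant elements of
$\mu-Q^+$ \cite[Proposition~12.5]{Kac}. Given a weight $\beta$, we write
\begin{equation}\label{NORMAL}
\beta=u(\mu-d),\qquad u\in W,\quad \mu-d\in P^+,\qquad
t=\min_i\frac{d_i}{a_i}.
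\end{equation}
We choose an index $k$ at which the minimum is attained, and put
$J=I\setminus\{k\}$. This set is of finite type. We call $\beta$ {\em maximal}
if $t<1$. For any weight $\beta$, the element $\beta+\lfloor t\rfloor\delta$ is
a maximal weight of $V(\mu)$.

The element $\mu-d+t\delta$ is dominant, and $d-t\delta$ is a nonnegative
combination of the $\alpha_j$ $(j\in J)$. By the usual description of the
convex hull of an orbit of a finite Weyl group, it follows that
\begin{equation}\label{ONFACE}
\beta+t\delta\in\conv(uW_J\mu).
\end{equation}

Let $\lambda,\mu\in P^+$ have positive levels $l,l'$. The coset construction
\cite{GKO}, \cite[\S12.12]{Kac} gives operators $L_p$ on
$V(\lambda)\otimes V(\mu)$ which commute with $[\g,\g]$ and shift weights by
$p\delta$. They satisfy $[L_1,L_{-1}]=2L_0$, and $L_{-1}$ is adjoint to $L_1$
for a positive definite Hermitian form. On each component $V(\nu)$, the
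operator $2L_0$ acts by the scalar
\[
\kappa(\nu)=\frac{(\lambda|\lambda+2\rho)}{l+h^\vee}
+\frac{(\mu|\mu+2\rho)}{l'+h^\vee}
-\frac{(\nu|\nu+2\rho)}{l+l'+h^\vee}.
\]
The following consequence is proved in \cite{BJ} for multiples of $\rho$.

\begin{lemma}\label{DELTA}
Let $n\ge1$. If $\beta$ is $n$-admissible for $\mu$, then so is $\beta-\delta$.
\end{lemma}
\Proof
Suppose first that $\beta=\mu$, and take a nonzero $x\in\g_{-\delta}$. Then
$xv_\mu\ne0$, because the level is positive. Moreover
$e_i^2xv_\mu=[e_i,[e_i,x]]v_\mu=0$, because $2\alpha_i-\delta$ is neither a
root nor zero. So $\mu-\delta$ is $1$-admissible.

Now let $\beta\ne\mu$. Choose $\lambda$ with
$\lambda(h_i)=\max(n,-\beta(h_i))$, and put $\nu=\lambda+\beta$ and
$\sigma=\lambda+\mu$. Any highest weight vector $z$ of
$V(\lambda)\otimes V(\mu)$, of weight $\xi$ say, satisfies
\[
\|L_{-1}z\|^2=\|L_1z\|^2+\kappa(\xi)\|z\|^2 .
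\]
Taking $z=v_\lambda\otimes v_\mu$, which is killed by $L_1$, gives
$\kappa(\sigma)\ge0$. Since $\sigma-\nu$ is a nonzero element of $Q^+$, we have
\[
(\sigma|\sigma+2\rho)-(\nu|\nu+2\rho)=(\sigma-\nu\,|\,\sigma+\nu+2\rho)>0 ,
\]
and therefore $\kappa(\nu)>0$. By hypothesis there is a highest weight vector
$z$ of weight $\nu$. Then $L_{-1}z$ is a nonzero highest weight vector of
weight $\nu-\delta$, and Corollary~\ref{EQUIV} applies.\cqfd

\section{Components of $V(m\rho)\otimes V(n\rho)$}

For the rest of the paper, $\g$ is a simple Lie algebra of rank $r$ or its
untwisted affinization. In finite type we put $\delta=0$, $t=0$ and $J=I$, and
we call every weight maximal. With these conventions (\ref{ONFACE}) holds in
both cases, with $|J|=r$. By Lemma~\ref{DELTA}, admissibility need only be
checked for maximal weights.

\subsection{Sign-coherent simplices}

Let $K\subset I$ be of finite type. Every proper face of the polytope
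$\conv(uW_K\mu)$ has the form $\conv(u'W_{K'}\mu)$, with $u'\in uW_K$ and
$K'\subsetneq K$. We use the classical pulling construction, pulling each face
from its lowest vertex.

\begin{lemma}\label{PULL}
Let $K$ be of finite type and let $x\in\conv(uW_K\rho)$. There exist
$w_1,\ldots,w_s\in uW_K$, with $s\le|K|+1$, such that
$x\in\conv(w_1\rho,\ldots,w_s\rho)$ and the weights $\rho+w_p\rho$ are
sign-coherent.
\end{lemma}
\Proof
Put $C_1=uW_K$, and let $w_1$ be its longest element. If $x=w_1\rho$, we stop.
Otherwise we extend the segment from $w_1\rho$ to $x$ as far as possible within
$\conv(C_1\rho)$. Its endpoint lies in a proper face $\conv(C_2\rho)$, and we
repeat the construction with this endpoint in place of $x$. We obtain cosets
\[
C_1\supsetneq C_2\supsetneq\cdots\supsetneq C_s,\qquad C_p=u_pW_{K_p},
\]
with shortest elements $u_p$ and longest elements $w_p$, such that
$x\in\conv(w_1\rho,\ldots,w_s\rho)$. The sets $K_p$ decrease strictly, so
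$s\le|K|+1$.

Fix $i\in I$. The root systems $u_p\Phi_{K_p}$ decrease with $p$. Hence there
is an index $q\le s+1$ such that $\alpha_i\in u_p\Phi_{K_p}$ exactly when
$p<q$.

If $p<q$, then $u_p^{-1}\alpha_i$ is a simple root of $\Phi_{K_p}$ by
Lemma~\ref{FACE}. So $w_p^{-1}\alpha_i$ is the negative of a simple root, and
$(\rho+w_p\rho)(h_i)=0$.

If $p\ge q$, then $w_p\in C_q$. The group $W_{K_q}$ preserves the sign of every
root outside $\Phi_{K_q}$, so $w_p^{-1}\alpha_i$ has the sign of
$u_q^{-1}\alpha_i$. The integers $(w_p\rho)(h_i)=\rho(w_p^{-1}h_i)$, for
$p\ge q$, are therefore all at least $1$ or all at most $-1$. In both cases the
numbers $(\rho+w_p\rho)(h_i)$ have a common sign.\cqfd

Let $n\ge1$ and let $\beta$ be a maximal weight of $V(n\rho)$. By
(\ref{ONFACE}) and Lemma~\ref{PULL}, we can write
\begin{equation}\label{DECOMP}
\beta=\sum_{p=1}^st_p\,w_p\rho-t\delta,\qquad
t_p\ge0,\quad\sum_pt_p=n,\quad 0\le t<1 .
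\end{equation}
Here $s\le r+1$, the $w_p$ lie in a single coset $uW_J$, and the weights
$\rho+w_p\rho$ are sign-coherent. We denote by $\{t_p\}$ the fractional part of
$t_p$.

\subsection{The main theorem}

Recall that the constant $c$ was defined in (\ref{CDEF}).

\begin{theorem}\label{MAIN}
Let $m\ge n\ge0$, and let $\lambda\in P^+$ satisfy $\lambda(h_i)\ge m$ for all
$i$. Assume one of the following:
\begin{quote}
{\rm (i)} $n\ge r(r+1)c$;

{\rm (ii)} $m\ge(c+3h^\vee)\,n$.
\end{quote}
Then, for $\nu\in P^+$, the module $V(\nu)$ occurs in
$V(\lambda)\otimes V(n\rho)$ if and only if $\nu-\lambda$ is a weight of
$V(n\rho)$.
\end{theorem}
\Proof
The condition is necessary by Proposition~\ref{PRV}, and the case $n=0$ is
trivial. By Corollary~\ref{EQUIV} and Lemma~\ref{DELTA}, it remains to show
that every maximal weight $\beta$ of $V(n\rho)$ is $m$-admissible. We compare
real combinations of the simple roots coefficientwise, and use the inequalities
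\begin{equation}\label{RHOJ}
0\le\rho-y\rho\le2\rho_J\qquad(y\in W_J).
\end{equation}

Assume (i). In (\ref{DECOMP}), choose $q$ with $t_q\ge n/(r+1)$, and put
\[
w=w_q,\qquad n'=n-\sum_{p\ne q}\lfloor t_p\rfloor,\qquad
\beta'=\beta-\sum_{p\ne q}\lfloor t_p\rfloor\,w_p\rho .
\]
Then $n'\ge t_q\ge rc$ and $\beta'\in n'\rho+Q$. So $\beta'=w(n'\rho-d')$ with
$d'\in Q$, and (\ref{DECOMP}) gives
\[
d'=\sum_{p\ne q}\{t_p\}\,\bigl(\rho-w^{-1}w_p\rho\bigr)+t\delta .
\]
There are at most $r$ terms in the sum, and $w^{-1}w_p\in W_J$. By
(\ref{RHOJ}), we have $0\le d'\le r(2\rho_J+\delta)$. Every coefficient of $d'$
therefore lies between $0$ and $rc\le n'$. By Proposition~\ref{BOX}, $\beta'$
is $n'$-admissible for $n'\rho$.

Now $\beta$ is the sum of $\beta'$ and of $\lfloor t_p\rfloor$ copies of
$w_p\rho$ for each $p\ne q$. Each $w_p\rho$ is $1$-admissible for $\rho$.
Moreover,
\[
n'\rho+\beta'=t_q(\rho+w_q\rho)+\sum_{p\ne q}\{t_p\}(\rho+w_p\rho)-t\delta .
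\]
As $\delta(h_i)=0$ for all $i$, this weight and the $\rho+w_p\rho$ form a
sign-coherent family. By Lemma~\ref{SUM}, $\beta$ is $n$-admissible, and hence
$m$-admissible.

Assume (ii). We show that any nonzero $v\in V(n\rho)_\beta$ will do. In finite
type, two weights of $V(n\rho)$ differ by at most $2n\rho$, so
$\eps_i(v)\le nc$.

In affine type, write $\beta=u(n\rho-d)$ as in (\ref{NORMAL}), so that
$d_k<a_k$. By (\ref{ONFACE}) and (\ref{RHOJ}), we have $d\le2n\rho_J+\delta$.
So all coefficients of $d$ are at most $nc$. Fix $i$. We may suppose that
$e_iv\ne0$ and $f_iv\ne0$. Let $\gamma$ be the positive one of the roots
$\pm u^{-1}\alpha_i$, and put $v'=\dot u^{-1}v$.

Since $x_\gamma v'\ne0$, we have $\gamma\le d$. The real root $\delta-\gamma$
then has a positive coefficient at $\alpha_k$, so it is a positive root. As
$n\rho-d$ is dominant, it follows that
\[
0\le(n\rho-d\,|\,\gamma)\le(n\rho-d\,|\,\delta)=nh^\vee ,
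\]
and so $0\le(n\rho-d)(\gamma^\vee)\le3nh^\vee$. Let $p$ be the largest integer
with $x_\gamma^pv'\ne0$. Then $p\gamma\le d$, so $p\le nc$. By (\ref{SL2}),
$\eps_i(v)$ equals $p$ or $p+(n\rho-d)(\gamma^\vee)$, according to the sign of
$u^{-1}\alpha_i$. In either case $\eps_i(v)\le(c+3h^\vee)n\le m$.\cqfd

\begin{corollary}\label{FINITE}
The Biswal--Jeralds conjecture holds for all $n\le m$ when
$m\ge r(r+1)c\,(c+3h^\vee)$. In particular, for each $\g$ it holds for all but
finitely many pairs $(m,n)$.
\end{corollary}
\Proof
If (i) fails for such a pair, then (ii) holds.\cqfd

\begin{note}{\rm
Let $m\ge n\ge1$ be arbitrary, and let $\nu$ be as in the conjecture. By
Theorem~\ref{MAIN}(i), we have $V(N\nu)\subset V(Nm\rho)\otimes V(Nn\rho)$ for
{\em every} integer $N\ge r(r+1)c$. In \cite{BJ}, this is obtained when $N$ is
a saturation factor.}
\end{note}

\subsection{Small values of $n$}

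The decomposition (\ref{DECOMP}) also shows where any remaining difficulty must
lie.

\begin{proposition}\label{REDUCE}
Suppose that every weight of $V(n\rho)$ is $n$-admissible for $1\le n\le r$.
Then the same is true for all $n$, and the conjecture holds for $\g$.
\end{proposition}
\Proof
Let $\beta$ be as in (\ref{DECOMP}), and put
\[
n'=\sum_p\{t_p\},\qquad\beta'=\sum_p\{t_p\}\,w_p\rho-t\delta .
\]
Then $n'$ is an integer with $0\le n'\le r$, and $\beta'\in n'\rho+Q$. If
$n'=0$, then $t\delta\in Q$, which forces $\beta'=0$. If $n'\ge1$, then
$\beta'$ has a dominant $W$-conjugate, which again lies in
$\conv(Wn'\rho)-t\delta$ and hence in $n'\rho-Q^+$. So $\beta'$ is a weight of
$V(n'\rho)$, and it is $n'$-admissible by hypothesis. We conclude by
Lemma~\ref{SUM}, as in the proof of Theorem~\ref{MAIN}.\cqfd

In the following case Proposition~\ref{BOX} is strong enough to deal with all
$n$.

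\begin{theorem}\label{C2}
In types $C_2$ and $C_2^{(1)}$, every weight of $V(n\rho)$ is $n$-admissible.
Hence the conjecture holds in these types for all $m\ge n$.
\end{theorem}
\Proof
We may take $n\ge1$. In type $C_2$, the dominant weights of $V(\rho)$ are
$\rho$ and $\rho-\alpha_1-\alpha_2$. So every weight of $V(\rho)$ is
$1$-admissible, by Proposition~\ref{BOX}.

Let $\beta$ be a weight of $V(n\rho)$, and let $\Delta$ be the simplex
containing $\beta/n$ given by Lemma~\ref{PULL}. Its vertices belong to the
plane lattice $\rho+Q$. A lattice polygon or segment has a unimodular
triangulation, so $\beta=\beta_1+\cdots+\beta_n$ with
$\beta_p\in\Delta\cap(\rho+Q)$. The $\beta_p$ are weights of $V(\rho)$, and the
$\rho+\beta_p$ are sign-coherent. By Lemma~\ref{SUM}, $\beta$ is
$n$-admissible.

In type $C_2^{(1)}$ we have $\delta=\alpha_0+2\alpha_1+\alpha_2$ and
$\alpha_1(h_0)=\alpha_1(h_2)=-1$. Let $\beta=u(n\rho-d)$ be a maximal weight,
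written as in (\ref{NORMAL}). Then $d_0=0$, or $d_2=0$, or $d_1\le1$.

In the first two cases $n\rho-d$ is a weight of $V_K(n\rho)$ for a set $K$ of
type $C_2$. So are its $W_K$-conjugates, and we conclude by Lemma~\ref{FACE}.
In the third case, the dominance of $n\rho-d$ gives $2d_0\le n+1$ and
$2d_2\le n+1$. All coefficients of $d$ are then at most $n$, and
Proposition~\ref{BOX} applies.\cqfd

\subsection{Arbitrary highest weights}

Finally, we replace $n\rho$ by any dominant weight whose coordinates are at
most $n$. We use the saturation theorem for types $A_r$ \cite{KT} and $D_r$
\cite{OAI}. It states that if $\lambda+\mu-\nu\in Q$ and
$V(N\nu)\subset V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$, then
$V(\nu)\subset V(\lambda)\otimes V(\mu)$.

\begin{theorem}\label{GENERAL}
Let $\lambda,\mu,\nu\in P^+$. Suppose that $\lambda(h_i)\ge\mu(h_j)$ for all
$i,j\in I$, and that $\nu-\lambda$ is a weight of $V(\mu)$.
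\begin{quote}
{\rm (i)} There is an integer $N\ge1$ such that
$V(N\nu)\subset V(N\lambda)\otimes V(N\mu)$.

{\rm (ii)} In types $A_r$, $D_r$ and $A_r^{(1)}$, one can take $N=1$.
\end{quote}
In particular, the Biswal--Jeralds conjecture holds in type $A_r^{(1)}$.
\end{theorem}
\Proof
Put $n=\max_j\mu(h_j)$ and $\beta=\nu-\lambda$. If $n=0$ then $V(\mu)$ is
one-dimensional, so we assume that $n\ge1$.

Let $K$ be of finite type, and let $x$ be a rational convex combination of the
points of $W_K\mu$. We claim that $Nx$ is $Nn$-admissible for $N\mu$ with
respect to $\g_K$, for all sufficiently divisible $N$. We argue by induction on
$|K|$. Let $w_K$ be the longest element of $W_K$. The claim is clear if
$x=w_K\mu$. Otherwise
\[
x=a\,w_K\mu+(1-a)\,y,
\]
where $a\in[0,1)$ is rational and $y$ is a rational point of a proper face. By
induction and Lemma~\ref{FACE}, there is a vector of weight $N(1-a)y$ in
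$V_K(N(1-a)\mu)$ on which
\[
\eps_j\le N(1-a)\max\bigl(n,-y(h_j)\bigr)\qquad(j\in K).
\]
On the lowest weight vector of $V_K(Na\mu)$ we have
\[
\eps_j=-Na\,(w_K\mu)(h_j)\le Nan .
\]
By (\ref{PROD}), the product of these two vectors satisfies
$\eps_j\le\max(Nn,-Nx(h_j))$. This proves the claim.

By the claim, (\ref{ONFACE}) and Lemma~\ref{FACE}, the weight
$N(\beta+t\delta)$ is $Nn$-admissible for $N\mu$ when $N$ is sufficiently
divisible. We may suppose that $Nt$ is an integer. Then $N\beta$ is
$Nn$-admissible by Lemma~\ref{DELTA}, and (i) follows.

In types $A_r$ and $D_r$, part (ii) follows from (i) by saturation. By
Corollary~\ref{EQUIV}, this means that every weight of $V(\mu)$ is
$n$-admissible in these types.

In type $A_r^{(1)}$, all the $a_i$ are equal to $1$. So in (\ref{NORMAL}) the
number $t$ is an integer, $J$ has type $A_r$, and $\mu-d+t\delta$ is a weight
of $V_J(\mu)$. By the previous case and Lemma~\ref{FACE}, $\beta+t\delta$ is
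$n$-admissible for $\mu$. By Lemma~\ref{DELTA}, so is $\beta$.\cqfd

\begin{note}{\rm
Part (ii) does not extend to all types. By Example~\ref{EXB2}, it fails in type
$B_2$ for $\lambda=2\rho=(3,1)$, $\mu=(2,0)$ and $\nu=(3,0)$.}
\end{note}

\appendix

\section{Proofs of Proposition~\ref{PRV} and Lemma~\ref{EMB}}

Let $V(\lambda)^*$ be the restricted dual of $V(\lambda)$. It is generated by a
lowest weight vector $v_\lambda^*$ of weight $-\lambda$. By
\cite[Corollary~10.4]{Kac}, the map $y\mapsto yv_\lambda^*$ induces an
isomorphism
\begin{equation}\label{PRES}
U(\n)\Big/\sum_iU(\n)\,e_i^{\lambda(h_i)+1}\ \cong\ V(\lambda)^* .
\end{equation}

\noindent{\it Proof of} \ref{PRV}.
The module $V(\lambda)\otimes V(\mu)$ is completely reducible
\cite[\S10.7]{Kac}. So the multiplicity of $V(\nu)$ is the dimension of the
space of $\n$-invariant vectors of weight $\nu$.

A linear map $V(\lambda)^*\to V(\mu)$ which shifts weights by $\nu$ has finite
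rank, since the weights of $V(\lambda)^*$ are bounded below and those of
$V(\mu)$ are bounded above. Such maps therefore correspond to the vectors of
weight $\nu$ in $V(\lambda)\otimes V(\mu)$, and the $\n$-linear ones correspond
to the invariant vectors. By (\ref{PRES}), an $\n$-linear map is determined by
the image of $v_\lambda^*$. This image may be any vector of weight
$\nu-\lambda$ killed by all the $e_i^{\lambda(h_i)+1}$.\cqfd

\noindent{\it Proof of} \ref{EMB}.
Normalize $v_\mu^*$ so that $\langle v_\mu^*,v_\mu\rangle=1$. Then
$F_v(y)=\langle v_\mu^*,yv\rangle$, which gives $F_{xv}=\partial_xF_v$. Applying
the antipode of $U(\n)$ to (\ref{PRES}), we see that
$y\mapsto\langle v_\mu^*,y\,\cdot\,\rangle$ induces an isomorphism of vector
spaces
\[
U(\n)\Big/\sum_ke_k^{\mu(h_k)+1}U(\n)\ \cong\ V(\mu)^* .
\]
Its transpose is $v\mapsto F_v$. This map is therefore injective, and its image
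is the space of forms which vanish on every $e_k^{\mu(h_k)+1}U(\n)$. If
$d_k\le\mu(h_k)$ for all $k$, then none of these right ideals meets $U(\n)_d$
nontrivially.\cqfd

\end{document}
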